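\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}

\begin{document}

\title{Simultaneous Uniformization and Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mj and Mukherjee proved that certain pairs of non-homeomorphic genus zero orbifolds are simultaneously uniformized by an algebraic correspondence. We give a short proof based on an explicit pattern of round disks and the measurable Riemann mapping theorem. Our correspondence comes from a Kleinian group. It lives on the Riemann sphere, and no relation between the two orbifolds is required.
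\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{algebraic correspondence} on the Riemann sphere $\Chat$ is a multi-valued map whose graph is an algebraic curve in $\Chat\times\Chat$ with no horizontal or vertical component. The graph of a non-constant rational map is such a curve, and so is the union of the graphs of finitely many M\"obius maps. Iteration of correspondences thus covers both rational dynamics and finitely generated Kleinian groups. This point of view goes back to Fatou \cite{Fat29} and was developed by Bullett and Penrose \cite{BP94,BP01}.

\subsection*{Conformal matings, and earlier work}
Bers \cite{Ber60} showed that two hyperbolic Riemann surfaces of the same finite type are uniformized by a single quasi-Fuchsian group. Mj and Mukherjee extended this to certain pairs of different types. Let $\mathfrak{F}$ be the class of finite-area hyperbolic orbifolds of genus zero that have a puncture, no more than one orbifold point of order $2$, and no more than one of higher order. For $\Sigma\in\mathfrak{F}$, put $d(\Sigma)=1-2n\chi_{\mathrm{orb}}(\Sigma)$, where $n$ is that higher order, or $n=1$ if there is no such point.

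\begin{theorem}[{\cite[Theorem~1.1]{MM24}}]\label{mm_thm}
If $\Sigma_1,\Sigma_2\in\mathfrak{F}$ and $d(\Sigma_1)=d(\Sigma_2)$, then some algebraic correspondence $\fC$, on a Riemann surface that may have nodes, acts on its regular set $\Omega(\fC)$ by conformal automorphisms, with quotient biholomorphic to $\Sigma_1\sqcup\Sigma_2$.
\end{theorem}

The proof in \cite{MM24} replaces the two Fuchsian groups by the factor Bowen--Series maps of \cite{MM23}. These are mated using David's integrability theorem and the extension and removability theorems of \cite{LMMN}. The mating is shown to be algebraic by the theory of B-involutions \cite{LLM24}. It is then lifted to a correspondence, from which the two groups are recovered.

Mukherjee and Viswanathan \cite{MV25} later combined any finite number of such orbifolds with Blaschke products. They need no condition on degrees, and their correspondences live on hyperelliptic surfaces. They too use David surgery, followed by a welding argument for algebraicity. For matings of more general Fuchsian lattices with polynomials, see \cite{LMM26}.

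\subsection*{Statement of the main theorem}
We prove the following result without using any of this mating theory.

\begin{theorem}\label{main_thm}
Let $\Sigma_1,\Sigma_2$ be finite-area hyperbolic orbifolds of genus zero. Suppose that each has a puncture, and also has either a second puncture or an orbifold point of order at least $3$. Then there is an algebraic correspondence $\fC$ on $\Chat$ whose branches are M\"obius maps preserving $\Omega(\fC)$, such that $\Omega(\fC)/\fC$ is biholomorphic, as an orbifold, to $\Sigma_1\sqcup\Sigma_2$.
\end{theorem}

We regard a puncture as a marked point of order $\infty$. A hyperbolic orbifold of genus zero has at least three marked points. For a member of $\mathfrak{F}$, one of them is a puncture and at most one has order $2$, so the hypothesis of Theorem~\ref{main_thm} holds. Hence \emph{Theorem~\ref{main_thm} contains Theorem~\ref{mm_thm}}. It also removes the nodes, the condition $d(\Sigma_1)=d(\Sigma_2)$, and the bound on the number of orbifold points.

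Our $\fC$ is the reducible correspondence defined by a generating set of a Kleinian group. Such correspondences are expressly admitted in \cite[\S 1]{MM24}, where they account for the case of homeomorphic orbifolds. We show that they suffice in all cases. They differ from the particular correspondences built in \cite{MM24}, as we explain in Section~\ref{regular_sec}.

\subsection*{A sketch of the proof}
Rest a row of disks on the floor of a horizontal strip, with consecutive disks meeting at prescribed angles. Let only the two end disks and one inner disk reach the ceiling. This leaves two polygons between the row and the ceiling, and we choose their angles to match the marked points of $\Sigma_1$ and $\Sigma_2$. Every other gap can be covered by a disk orthogonal to its neighbors (Figure~\ref{pattern_fig}). The orientation-preserving half of the resulting reflection group uniformizes the doubles of the two polygons, and nothing else. One quasiconformal deformation then corrects the complex structures.

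The ingredients are classical. Lemma~\ref{tits_lem} is Poincar\'e's theorem for reflection groups, with Tits' inductive proof (cf.\ \cite[\S 5.4]{Hum90}). Covering a triangular gap by an orthogonal disk is a device of Thurston \cite[Chapter~13]{Thu80} and Brooks \cite{Bro86}. The link between the gaps of a pattern and the regular set of its group is standard. It is treated systematically by Luo and Zhang \cite{LZ24}, alongside general realization results of Koebe--Andreev--Thurston type. The deformation step is Bers' own, and Maskit \cite{Mas75} likewise builds a model group and then deforms it. Our contribution is to apply these ideas to Theorem~\ref{mm_thm}, with a pattern simple enough to write down. The only substantial result we quote is the measurable Riemann mapping theorem.

\subsection*{Organization of the paper}
Section~\ref{pattern_sec} finds the regular set of the reflection group of a disk pattern. Section~\ref{construction_sec} constructs the pattern and proves Theorem~\ref{main_thm}. Section~\ref{regular_sec}, which is not needed for the proof, compares our correspondences with those of \cite{MM24}.

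\section{Disk patterns and reflection groups}\label{pattern_sec}

\subsection{Groups as correspondences}\label{group_subsec}
Let $G$ be a group of M\"obius maps with a finite symmetric generating set $g_i(z)=(a_iz+b_i)/(c_iz+d_i)$. The curve
\[
\prod_i\bigl((c_iz+d_i)w-(a_iz+b_i)\bigr)=0
\]
defines a correspondence $\fC_G$ on $\Chat$. The branches of its forward, backward and mixed iterates are the elements of $G$, and its grand orbits are the $G$-orbits.

A point is \emph{regular} for a correspondence if some neighborhood $N$ of it has only finitely many distinct returns under these iterates \cite{BP01}. For $\fC_G$, this says that $g(N)\cap N\neq\emptyset$ for only finitely many $g\in G$. Thus $\Omega(\fC_G)$ is the usual domain of discontinuity $\Omega(G)$, and $\Omega(\fC_G)/\fC_G=\Omega(G)/G$.

\subsection{Admissible patterns}
A \emph{disk} is an open round disk in $\Chat$; half-planes are included. For a finite family $\cP$ of disks, put
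\[
U=\Chat\setminus\bigcup_{D\in\cP}\overline{D},\qquad K=\Chat\setminus\bigcup_{D\in\cP}D.
\]
A \emph{cusp} is a point at which two of the circles $\partial D$ are tangent. Let $K^*$ be $K$ with the cusps removed.

\begin{defn}
The family $\cP$ is an \emph{admissible pattern} if
\begin{enumerate}[\upshape ({{A}}-1)]
\item\label{nonempty} $U\neq\emptyset$;
\item\label{angles} any two of its disks are disjoint or overlap in a lens of angle $\pi/\nu$, for some integer $\nu\geq2$;
\item\label{triple} no point of $K^*$ lies on three of the circles.
\end{enumerate}
\end{defn}

Fix an admissible pattern. Let $\rho_D$ be the reflection in $\partial D$, let $W$ be the group generated by these reflections, and let $G$ be its orientation-preserving subgroup. The group $G$ has index two and is generated by the products $\rho_D\rho_{D'}$.

\begin{lem}\label{tits_lem}
The sets $w(U)$, $w\in W$, are pairwise disjoint.
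\end{lem}

\begin{proof}
Let $\ell$ denote word length in the generators $\rho_D$. Reflections reverse orientation, so $\ell(\rho_Dw)=\ell(w)\pm1$. We claim that
\begin{equation}\label{tits_eqn}
\ell(\rho_Dw)>\ell(w)\ \Longrightarrow\ w(U)\cap\overline{D}=\emptyset .
\end{equation}
The lemma follows from this. Indeed, given $w\neq1$, choose $D$ with $\ell(\rho_Dw)<\ell(w)$. Applying \eqref{tits_eqn} to $\rho_Dw$ gives $w(U)\subset D$, so $w(U)$ misses $U$.

First consider just two disks $D,D'$, and write $U',W',\ell'$ for the corresponding objects. In a suitable M\"obius coordinate, $U'$ is a sector of angle $\pi/\nu$, a strip, or a round annulus. Its images under $W'$ form a cycle of $2\nu$ sectors or a bi-infinite row, and $\ell'(u)$ counts the steps from $U'$ to $u(U')$. Each image lies on one side of $\partial D$, and $\rho_D$ moves those inside $D$ one step closer to $U'$. So \eqref{tits_eqn} holds for two disks.

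In general we induct on $\ell(w)$, the case $w=1$ being clear. Suppose that $w\neq1$ and $\ell(\rho_Dw)>\ell(w)$. Choose $D'$ with $\ell(\rho_{D'}w)<\ell(w)$; then $D'\neq D$. Among all factorizations
\[
w=uv,\qquad u\in W',\qquad \ell(w)=\ell'(u)+\ell(v),
\]
take one with $\ell(v)$ least. Since $u=\rho_{D'}$ is a candidate, $\ell(v)<\ell(w)$. If $\rho\in\{\rho_D,\rho_{D'}\}$ shortened $v$ on the left, then $w=(u\rho)(\rho v)$ would be such a factorization with a shorter second factor. Hence both reflections lengthen $v$, and $v(U)\subset U'$ by induction. Moreover,
\[
\ell'(\rho_Du)+\ell(v)\geq\ell(\rho_Dw)>\ell(w)=\ell'(u)+\ell(v).
\]
By the case of two disks, $u(U')$ misses $\overline{D}$. So does its subset $w(U)$.
\end{proof}

\subsection{The regular set}
For $z\in K^*$, let $W_z$ be the group generated by the reflections in those circles of the pattern that pass through $z$. By \ref{angles} and \ref{triple}, it is trivial, of order two, or dihedral of order $2\nu$. Near $z$, the set $K$ is accordingly a full neighborhood, one side of a circle, or a sector of angle $\pi/\nu$. In each case, the $W_z$-images of any neighborhood of $z$ in $K^*$ fill a neighborhood of $z$ in $\Chat$.

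\begin{prop}\label{regular_prop}
\leavevmode
\begin{enumerate}[\upshape (1)]
\item Distinct points of $K^*$ lie in distinct $W$-orbits, and the stabilizer of $z\in K^*$ is $W_z$.
\item For each $o\in U$, the orbit $W(o)$ accumulates at every point outside $W(K^*)$.
\item $\Omega(G)=\Omega(W)=W(K^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each $z\in K^*$ has an open neighborhood $N_z$ in which $W_z(U)$ is dense. Suppose that $w(N_z)$ meets $N_{z'}$. Then $wu(U)$ meets $v(U)$ for some $u\in W_z$ and $v\in W_{z'}$, so $w=vu^{-1}$ by Lemma~\ref{tits_lem}. If $w(z)=z'$, it follows that $z=v^{-1}wu(z)=z'$. Taking $z'=z$ shows that only elements of $W_z$ return $N_z$ to itself. This proves (1), and also that $W(K^*)\subset\Omega(W)$.

(2) A cusp is fixed by a parabolic element of $W$, namely the product of the reflections in two tangent circles. So $W(o)$ accumulates at all cusps and at their images.

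It remains to treat a point $z\notin W(K)$. Suppose that $W(o)$ does not accumulate at $z$, and take a closed round disk $V\subset U$ containing $o$. The disks $w(V)$ are pairwise disjoint, so their spherical diameters tend to zero. None of them contains $z$. Hence they all avoid some neighborhood of $z$.

Choose a coordinate in which $z=\infty$. The disks $w(V)$ now lie in a bounded region, so one of them, say $w(V)$, has the largest Euclidean area. As $\infty\notin w(K)$, we have $\infty\in w(D)$ for some $D\in\cP$. Thus $w(V)$ lies inside the circle $w(\partial D)$. Inversion in a circle expands lengths inside it, so the image $w\rho_D(V)$ of $w(V)$ has larger area. This is a contradiction.

(3) We know that $W(K^*)\subset\Omega(W)\subset\Omega(G)$. A point of $\Omega(G)$ has a neighborhood containing only finitely many points of any $G$-orbit, and $W(o)$ is a union of two $G$-orbits. By (2), such a point lies in $W(K^*)$.
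\end{proof}

\section{Correspondences uniformizing a pair of genus zero orbifolds}\label{construction_sec}

\subsection{A pattern with two polygonal gaps}
Let $\Sigma_1,\Sigma_2$ be as in Theorem~\ref{main_thm}. By a \emph{polygon} we mean a closed Jordan domain bounded by circular arcs. For a polygon $\Pi$, let $\Pi^*$ be $\Pi$ without its vertices of angle zero. We read $\pi/\infty$ as $0$.

\begin{prop}\label{pattern_prop}
There is an admissible pattern with $K^*=\Pi_1^*\sqcup\Pi_2^*$, where the polygon $\Pi_k$ has one vertex of angle $\pi/\nu$ for each marked point of $\Sigma_k$ of order $\nu$, and no other vertices.
\end{prop}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
\clip (-3.9,-0.65) rectangle (4.7,2.85);
\fill[black!30] (-2.309,0) rectangle (3.464,2);
\foreach \x/\y/\r in {0/1/1, 1.732/0.75/0.75, 3.464/1/1, -2.309/1.333/1.333, 0.866/0/0.866, 2.598/0/0.866, -1.155/0/1.155}
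  {\fill[white] (\x,\y) circle (\r);}
\foreach \x/\y/\r in {0/1/1, 1.732/0.75/0.75, 3.464/1/1, -2.309/1.333/1.333}
  {\draw[thick] (\x,\y) circle (\r);}
\foreach \x/\r in {0.866/0.866, 2.598/0.866, -1.155/1.155}
  {\draw[dashed] (\x,0) circle (\r);}
\draw[thick] (-4,0) -- (5,0);
\draw[thick] (-4,2) -- (5,2);
\draw[dashed] (3.464,-1) -- (3.464,3);
\draw[dashed] (-2.309,-1) -- (-2.309,3);
\node at (0,1.3) {$B_0$};
\node at (1.732,1.05) {$B_1$};
\node at (3.1,1.3) {$B_2$};
\node at (0.866,-0.3) {$A_1$};
\node at (2.598,-0.3) {$A_2$};
\node at (1.732,1.75) {$\Pi_1$};
\node at (-0.82,1.83) {\small$\Pi_2$};
\node at (1,2.4) {$C$};
\node at (-3.2,-0.35) {$F$};
\node at (4.1,2.4) {$E$};
\end{tikzpicture}
\caption{The pattern when the marked points of $\Sigma_1$ and $\Sigma_2$ have orders $(\infty,\infty,\infty,\infty)$ and $(\infty,\infty,3)$. Only the two shaded polygons and finitely many cusps are left uncovered.}
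\label{pattern_fig}
\end{figure}

\begin{proof}
Write $z=x+iy$. We begin with the floor, the ceiling and a central disk:
\[
F=\{y<0\},\qquad C=\{y>2\},\qquad B_0=\{|z-i|<1\}.
\]
We shall add disks in $\{x>0\}$ that produce $\Pi_1$. The same construction for $\Sigma_2$, reflected in the imaginary axis, gives disks in $\{x<0\}$ that produce $\Pi_2$. So it is enough to describe and check the right half.

\smallskip
\noindent\emph{The disks.}
List the orders of the marked points of $\Sigma_1$ as $\infty,\nu_1,\dots,\nu_{q+1}$, with $q\geq1$ and $3\leq\nu_{q+1}\leq\infty$. Put $\theta_j=\pi/\nu_j$, and define
\[
r_0=1,\qquad r_j=\tfrac34\quad(0<j<q),\qquad r_q=\frac{2}{1+\cos\theta_{q+1}}\in\bigl[1,\tfrac43\bigr],
\]
\[
t_0=0,\qquad t_j=t_{j-1}+\sqrt{2r_{j-1}r_j(1+\cos\theta_j)}\quad(1\leq j\leq q).
\]
For $1\leq j\leq q$, let $B_j$ be the disk with center $t_j+ir_j$ and radius $r_j$, and let $A_j$ be the disk with diameter $[t_{j-1},t_j]$. Finally, let $E=\{x>t_q\}$.

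All the $r_j$ lie in $[\frac34,\frac43]$, so the ratio of any two is less than $2$. Since $0\leq\cos\theta_j\leq1$, we get
\begin{equation}\label{spacing_eqn}
\max(r_{j-1},r_j)<t_j-t_{j-1}<4 .
\end{equation}
Thus $\overline{B_j}$ lies strictly between the vertical lines through $t_{j-1}$ and $t_{j+1}$, whenever these are defined. In particular, all the added disks lie in $\{x>0\}$.

\smallskip
\noindent\emph{The angles.}
The following list covers all pairs of disks.
\begin{itemize}
\item The squared distance between the centers of $B_{j-1}$ and $B_j$ is $r_{j-1}^2+r_j^2+2r_{j-1}r_j\cos\theta_j$. So they overlap at angle $\theta_j$, which means external tangency if $\theta_j=0$.
\item The ceiling $C$ is tangent to $B_0$. It overlaps $B_q$ at angle $\theta_{q+1}$, because $2-r_q=r_q\cos\theta_{q+1}$. The other $B_j$ and all the $A_j$ stay strictly below it.
\item The floor $F$ is tangent to $C$ at $\infty$, and to $B_j$ at $t_j$.
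\item The disk $A_j$ is orthogonal to $F$, $B_{j-1}$ and $B_j$. The disk $E$ is orthogonal to $F$, $C$ and $B_q$.
\item By \eqref{spacing_eqn}, every remaining pair is separated by one of the lines $x=t_j$. Their closures can touch only at $t_j$.
\end{itemize}
This proves \ref{angles}.

\smallskip
\noindent\emph{The uncovered set.}
Fix $j\in\{1,\dots,q\}$, and send $t_j$ to $\infty$ by a M\"obius map. The complement of $F\cup B_j$ becomes a closed strip. The disk $B_{j-1}$ becomes a disk that is tangent to one edge of the strip and touches or crosses the other. The circle $\partial A_j$ becomes the line through its center perpendicular to the strip. Hence the complement of $F\cup B_{j-1}\cup B_j$ consists of two triangles, one on each side of $\partial A_j$. They meet $\partial A_j$ only at $t_{j-1}$, at $t_j$, and, if $\theta_j=0$, at the point where $B_{j-1}$ touches $B_j$. In the original coordinate, one triangle is unbounded and misses $A_j$. The other is the gap under $B_{j-1}$ and $B_j$, and $A_j$ covers all of it except these cusps.

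Let $v_j$ be the highest point of $\partial B_{j-1}\cap\partial B_j$. Let $\gamma_j$ be the arc that descends the right half of $\partial B_{j-1}$ from its top to $v_j$, and then climbs the left half of $\partial B_j$ to its top. The only disks meeting the half-strip $\{t_{j-1}\leq x\leq t_j,\ y\geq0\}$ are $B_{j-1}$, $B_j$, $A_j$ and $C$. So the part of $K$ in this half-strip consists of $t_{j-1}$, $t_j$, and the points on or above $\gamma_j$ with $y\leq2$.

The simple arc $\gamma_1\cup\dots\cup\gamma_q$ starts at $v_0=2i$. It stays strictly below the ceiling until its final climb along $\partial B_q$, where it reaches the line $y=2$ at a single point $v_{q+1}$. The rest of the arc, if any, lies in $C$. Its part from $v_0$ to $v_{q+1}$, together with the segment $[v_0,v_{q+1}]$, bounds a polygon $\Pi_1$. This polygon has vertices $v_0,v_1,\dots,v_{q+1}$ and angles $0,\theta_1,\dots,\theta_{q+1}$. The part of $K$ in the closed right half-plane is therefore
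\[
\Pi_1\cup\{t_0,\dots,t_q,\infty\}.
\]
The points $t_0,\dots,t_q,\infty$ are cusps. By the list above, the cusps in $\Pi_1$ are exactly its vertices of angle zero. The circles $\partial F$, $\partial A_j$ and $\partial E$ meet $K$ only in cusps, and no three of $\partial C,\partial B_0,\dots,\partial B_q$ share a point. This gives \ref{nonempty} and \ref{triple}. Finally, $\Pi_1$ and $\Pi_2$ meet only at the cusp $2i$, so $K^*=\Pi_1^*\sqcup\Pi_2^*$.
\end{proof}

\subsection{From the pattern to the correspondence}
We use the measurable Riemann mapping theorem \cite{AB60} in the following form. Every measurable Beltrami coefficient $\mu$ on $\Chat$ with $\|\mu\|_\infty<1$ is the coefficient of a quasiconformal homeomorphism of $\Chat$. Two quasiconformal maps with the same coefficient on an open set differ there by post-composition with a conformal map.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
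Let $G\subset W$ be the groups of the pattern in Proposition~\ref{pattern_prop}, and let $\rho$ be one of the generating reflections. We first identify $\Omega(G)/G$.

By Proposition~\ref{regular_prop}, each $W$-orbit in $\Omega(G)$ contains exactly one point $z\in K^*$. It is the union of the $G$-orbits of $z$ and $\rho(z)$. These two coincide exactly when $W_z$ contains a reflection, that is, when $z$ lies on the boundary of $K^*$. In view of the local description of $K$ preceding that proposition, $\Omega(G)/G$ is obtained by gluing two copies of $K^*$ along their boundaries. Thus
\[
\Omega(G)/G=S_1\sqcup S_2,
\]
where $S_k$ is the double of $\Pi_k^*$, a sphere with finitely many points removed.

A vertex of angle $\pi/\nu>0$ has a cyclic stabilizer of order $\nu$ in $G$, and all other points of $K^*$ have trivial stabilizer in $G$. At a vertex of angle zero, placed at $\infty$, the polygon is a half-strip. Its double is a half-infinite cylinder, which is conformally a punctured disk. Hence $S_k$ is a genus zero orbifold of finite type whose marked points have the same orders as those of $\Sigma_k$.

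Fill in all punctures, and choose orientation-preserving diffeomorphisms between the resulting spheres that match up marked points of equal order. They are quasiconformal by compactness, and they restrict to a map $f:S_1\sqcup S_2\to\Sigma_1\sqcup\Sigma_2$. Let $p:\Omega(G)\to S_1\sqcup S_2$ be the projection. Let $\mu$ be the Beltrami coefficient of $f\circ p$ on $\Omega(G)$, extended by zero to $\Chat$. Then $\|\mu\|_\infty<1$, and $\mu$ is $G$-invariant because $p\circ g=p$ for $g\in G$.

Let $\phi$ be a quasiconformal homeomorphism of $\Chat$ with coefficient $\mu$. For $g\in G$, the maps $\phi\circ g$ and $\phi$ have the same coefficient. So $\Gamma=\phi G\phi^{-1}$ is a finitely generated group of M\"obius maps. Regularity is a topological condition, so $\Omega(\Gamma)=\phi(\Omega(G))$. The map
\[
f\circ p\circ\phi^{-1}:\Omega(\Gamma)\longrightarrow\Sigma_1\sqcup\Sigma_2
\]
is continuous and is holomorphic off a discrete set, hence holomorphic. It is onto, its fibers are the $\Gamma$-orbits, and the stabilizer of each point has the order prescribed at its image. It therefore induces a biholomorphism of orbifolds $\Omega(\Gamma)/\Gamma\to\Sigma_1\sqcup\Sigma_2$. By Subsection~\ref{group_subsec}, the correspondence $\fC=\fC_\Gamma$ has the required properties.
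\end{proof}

\section{The regular set of the correspondence}\label{regular_sec}

Let $\cT_k\subset\Omega(\fC)$ be the preimage of $\Sigma_k$. As in Bers' theorem, the two orbifolds are uniformized by simply connected domains, and $\cT_1$ and $\cT_2$ have a common boundary.

\begin{prop}
Both $\partial\cT_1$ and $\partial\cT_2$ equal $\Chat\setminus\Omega(\fC)$. Every component of $\cT_k$ is simply connected, and is therefore the universal orbifold cover of $\Sigma_k$.
\end{prop}

\begin{proof}
The statements are topological, so we may undo $\phi$ and take $\cT_k=W(\Pi_k^*)$. These sets are open and partition $\Omega(W)$. The first statement then follows from Proposition~\ref{regular_prop}(2), with $o$ in the interior of $\Pi_k$.

The necklace $C,B_0,\dots,B_q$ is itself an admissible pattern. Let $W_1$ be its reflection group. The complement of the necklace consists of $\Pi_1$ and an outer polygon $\Pi_0$. By Proposition~\ref{regular_prop}, $\Omega(W_1)$ is the disjoint union of the open sets $\Delta=W_1(\Pi_1^*)$ and $\Delta_0=W_1(\Pi_0^*)$, and $\Chat\setminus\Delta=\overline{\Delta_0}$. Both sets are connected, since each generator fixes a side of each polygon. So $\Delta$ is simply connected. As $\Delta\subset\Omega(W)\subset\Omega(W_1)$, it is a component of $\Omega(W)$, and its $W$-images make up $\cT_1$. The argument for $\cT_2$ is the same.
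\end{proof}

\subsection*{Comparison with conformal matings}
The correspondences constructed in \cite{MM24} have features that are not part of the statement of Theorem~\ref{mm_thm}. They are lifts of conformal matings, they have bi-degree $d\!:\!d$ with $d=d(\Sigma_1)$, and their regular sets have finitely many components. Our construction does not recover these features. Nor does it recover the embedding of Teichm\"uller space in \cite[\S 4]{MM24}, which concerns that particular family.

\begin{question}
Can the matings of \cite{MM24} be obtained from a reflection group by quasiconformal surgery alone?
\end{question}

\end{document}
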